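\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dP}{\mathrm{P}}
\newcommand{\dQ}{\mathrm{Q}}
\newcommand{\unif}{\mathrm{P}_{\mathtt{unif}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mc}{-\!\!\!\!\circ\!\!\!\!-}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of Five Strong Converses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tyagi and Watanabe proved strong converses for the Wyner-Ziv problem, interactive function computation, common randomness generation, secret key agreement, and the wiretap channel. We give a short proof of all five, for the same range of parameters and in exponential form. As in their work, the code is examined under a modified distribution on which it makes no error. This step breaks the Markov chains that the single-letter formulas require. We use an identity showing that, for a two-party protocol, the total violation of these chains equals the error in the usual rate bound. The rate bound therefore restores all the chains at once. Uniformity and secrecy are handled by one reweighting, the same for keys and for messages. The proof needs no variational formula, penalized rate function, typical set, or expurgation.
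\end{abstract}

\section{Introduction}
A weak converse says that codes operating beyond a certain rate cannot have vanishing error. A strong converse says that their error must approach its largest possible value. Results of the second kind go back to Wolfowitz \cite{Wol57}, and many multiterminal versions were obtained from the blowing-up lemma \cite{AGK76,CK11}. Several basic problems resisted that method. The Wyner-Ziv problem was settled by Oohama \cite{Ooh18}. Tyagi and Watanabe \cite{TW20} gave another proof for it and also settled interactive function computation, common randomness generation, secret key agreement, and the general wiretap channel. These five strong converses form the main result of \cite{TW20}, and we prove all of them here.

The starting point, due to Gu and Effros \cite{GE09}, is to condition on the event that the code succeeds. The code becomes error-free, but the letters become dependent, and the auxiliary random variables of the weak converse lose their Markov chains. In \cite{TW20} this is repaired one problem at a time. The constraints are moved into the objective as penalties with suitably chosen coefficients. The penalized quantity is shown to be super- or sub-additive, and a variational formula then removes the penalties. Our proof replaces this machinery with two observations.

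The first is that the Markov chains need no estimate of their own. To see why, let Alice and Bob observe $X^n$ and $Y^n$, and suppose that the only message is $V=\varphi(Y^n)$. Let $J$ be a uniform index and $T=(J,X_1,\ldots,X_{J-1},Y_{J+1},\ldots,Y_n)$. The chains we want are $T\mc X_J\mc Y_J$ and $V\mc(T,Y_J)\mc X_J$. Turning $Y^n$ into $X^n$ one letter at a time shows that, whatever the input distribution,
\[
H(V|T,X_J)-H(V|T,Y_J)=\tfrac1nH(V|X^n).
\]
This rearranges to
\[
I(T\wedge Y_J|X_J)+I(V\wedge X_J|T,Y_J)=I(T,V\wedge Y_J|X_J)-\tfrac1nH(V|X^n).
\]
The usual rate bound, which has to be proved in any case, says that the right side is at most $o(1)$. Hence both chains hold in the limit. The same identity is valid for any number of rounds. Moreover, the nonnegativity of its left side supplies the bound on the length of a common key.

The second observation concerns total variation constraints. Suppose that a key or message $K$ must be almost uniform on $\cK$ given an eavesdropper's view $E$. We cut its posterior probability down to $1/|\cK|$, discard the outcomes with a decoding error, and normalize. The cost in divergence is a constant, and afterwards $H(K|E)$ is within a constant of $\log|\cK|$. For the wiretap channel, this step replaces the expurgation of messages, the selection of good codewords, the two stages of conditioning, and the leakage estimate in \cite{TW20}. Those steps can be dropped because there is no need to keep the message uniform.

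The closest later works are the following. Hamad, Wigger, and Sarkiss \cite{HWS22,HWS23} removed the variational formulas for the Wyner-Ziv problem and for interactive source coding. They condition on typical sequences, estimate the Markov chains individually, and pass to a convergent subsequence. We take the last of these steps from them and dispense with the first two. Watanabe \cite{Wat25} found the exact strong converse exponent for the Wyner-Ziv problem, and his converse bounds the sum of the two Markov violations that occur there. Suruga \cite{Sur26} proved the strong converse for computation with unrestricted rounds, in the line of the direct product theorems \cite{JPY12,BRWY13}. His central estimate bounds the total violation independently of the number of rounds. He then constructs a one-letter protocol and appeals to the continuity of information complexity at zero error.

We therefore claim no priority for the bound on the total violation, and the cancellation behind it is already implicit in the additivity proofs of \cite{TW20}. Our contribution is the short route: one identity disposes of all four source problems, and one reweighting disposes of all three total variation constraints. The three problems with such constraints are not treated in \cite{HWS22,HWS23,Wat25,Sur26}. Strong converses for private communication are now known for quantum channels as well \cite{BT26,CHT26}, by methods designed for that more general setting. Apart from textbook properties of entropy and convex sets, we use only the classical vanishing-error coding theorems, which identify the limits.

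Section~\ref{s:tools} collects three elementary tools. Section~\ref{s:WZ} proves the identity and applies it to the Wyner-Ziv problem. Function computation follows in Section~\ref{s:FC}, common randomness and secret keys in Section~\ref{s:CR}, and the wiretap channel in Section~\ref{s:WT}. Section~\ref{s:disc} comments on extensions.

\paragraph*{Notation} All alphabets are finite and logarithms are binary. Mutual information is written $I(X\wedge Y)$, and $d(\dP,\dQ)=\frac12\sum_x|\dP(x)-\dQ(x)|$. For a sequence $X^n$, the letters before and after position $j$ are $X_j^-$ and $X_j^+$. The index $J$ is uniform on $\{1,\ldots,n\}$ and independent of all the variables of the code. The true distribution is $\dP$ and the modified one is $\dQ$. Once $\dQ$ has been chosen, all expectations and information quantities refer to it. For a channel $W$ we write
\begin{align}
D(\dQ_{Y|XU}\|W)&:=\E\log\frac1{W(Y|X)}-H(Y|X,U)\label{e:def}\\
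&\phantom{:}=I(U\wedge Y|X)+D(\dQ_{Y|X}\|W).\label{e:split}
\end{align}
Single-letter formulas are stated with auxiliaries on arbitrary finite alphabets. By the support lemma \cite{CK11}, the customary cardinality bounds do not change them.

\section{Technical Tools}\label{s:tools}
If an event has probability at least $p$, the distribution $\dQ$ obtained by conditioning on it satisfies $\dQ\le\dP/p$. Hence, as in \cite{Mar86},
\begin{equation}
D(\dQ\|\dP)\le c:=\log(1/p).\label{e:cost}
\end{equation}
Our first tool extends this to total variation constraints. The truncation in its proof is the one used for smoothing min-entropy \cite{RW05}.

\begin{proposition}\label{p:weight}
Let $K,\hat K,E$ be random variables on a finite probability space with distribution $\dP$, where $K$ takes values in $\cK$. Suppose that
\[
\dP(K\ne\hat K)\le\ep,\qquad d(\dP_{KE},\unif\times\dP_E)\le\delta,\qquad p:=1-\ep-\delta>0.
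\]
Then some distribution $\dQ$ on the same space satisfies \eqref{e:cost}, $\dQ(K=\hat K)=1$, and
\[
H(K|E)\ge\log|\cK|-c.
\]
\end{proposition}
\begin{proof}
Give each outcome the weight
\[
w=\mathbf 1[K=\hat K]\cdot\min\Big\{1,\frac1{|\cK|\,\dP_{K|E}(K|E)}\Big\}.
\]
Under $\dP$, the second factor has mean $\sum_{k,e}\min\{\dP_{KE}(k,e),\dP_E(e)/|\cK|\}\ge1-\delta$. Thus $w$ has mean at least $p$. Let $\dQ$ be proportional to $w\dP$. Then $\dQ\le\dP/p$, which gives \eqref{e:cost}. Also $\dQ_{KE}\le(\unif\times\dP_E)/p$, so
\[
\log|\cK|-H(K|E)=D(\dQ_{KE}\|\unif\times\dP_E)-D(\dQ_E\|\dP_E)\le c.\qedhere
\]
\end{proof}

The second tool consists of two standard facts. Part (a) is a form of the Csisz\'ar--K\"orner sum identity \cite{CK78,CK11}.

\begin{proposition}\label{p:letter}
Let $(X^n,Y^n,A,B)$ have an arbitrary distribution $\dQ$.

(a) With $T=(J,X_J^-,Y_J^+)$,
\[
n\big[H(A|B,T,X_J)-H(A|B,T,Y_J)\big]=H(A|B,X^n)-H(A|B,Y^n).
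\]

(b) If $U$ is a function of $(J,A,X^n,Y_J^+)$, or a function of $(J,A,X^n,Y_J^-)$, then for every channel $W$,
\[
nD(\dQ_{Y_J|X_JU}\|W)\le D(\dQ_{Y^n|X^nA}\|W^n).
\]
\end{proposition}
\begin{proof}
For (a), put $h_j=H(A|B,X_1,\ldots,X_j,Y_{j+1},\ldots,Y_n)$. The left side is $\sum_{j=1}^n(h_j-h_{j-1})$ and the right side is $h_n-h_0$.

For (b), expand both sides by \eqref{e:def}. The expectation terms agree, and
\[
H(Y^n|X^n,A)=nH(Y_J|J,A,X^n,Y_J^{\pm})\le nH(Y_J|X_J,U).\qedhere
\]
\end{proof}

The third tool allows us to take limits although the auxiliary alphabets grow with $n$. It is the usual Carath\'eodory argument. Fix a finite set $\cS$ and an integer $r\ge0$. For random variables $(S,U_1,\ldots,U_r)$ with $S\in\cS$, define the \emph{profile} to be the vector that lists the distribution of $S$ and the entropies
\[
H(g(S)|U_1,\ldots,U_t),\qquad g:\cS\to\cS,\quad 0\le t\le r.
\]

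\begin{proposition}\label{p:compact}
The set of all profiles, with $U_1,\ldots,U_r$ on arbitrary finite alphabets, is compact.
\end{proposition}
\begin{proof}
We induct on $r$. For $r=0$, the set is a continuous image of a simplex. For $r\ge1$, delete the entropies with $t=0$. What remains is the average over $u$ of the profile of $(S,U_2,\ldots,U_r)$ given $U_1=u$, and every finite average arises in this way. The shortened vectors thus form the convex hull of a compact set in finite dimension, which is compact. The deleted entries are continuous functions of the distribution of $S$.
\end{proof}

If $X$ and $Y$ are functions of $S$, quantities such as $H(Y|X,U_1)$ and $I(U_t\wedge Y|X,U_t^-)$ are linear in the profile, and so is the mean of any function of $S$. Given one tuple for each of infinitely many $n$, we \emph{pass to the limit} by taking a subsequence whose profiles converge, together with a tuple that has the limiting profile. We denote that tuple by the same letters. Inequalities between such quantities that held up to $o(1)$ now hold exactly.

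All five corollaries below are proved in the same form. Put $p=1-\ep$ for a code with error $\ep$, and $p=1-\ep-\delta$ if there is also a total variation constraint $\delta$. We assume that
\begin{equation}
\text{codes with the given rates exist for infinitely many $n$, with $p>0$ and $c=\log(1/p)=o(n)$,}\label{e:assume}
\end{equation}
and show that the rates satisfy the single-letter formula for vanishing error. Taking $p$ constant gives the strong converse, since the vanishing-error region is closed and the opposite inclusion holds by definition. It also follows that the converse is \emph{exponential}: at rates violating the formula, there is $\kappa>0$ such that every code with $n$ large has $p\le2^{-\kappa n}$. Indeed, if no such $\kappa$ existed, we could choose a sequence of codes satisfying \eqref{e:assume}.

\section{Lossy Source Coding with Side-Information}\label{s:WZ}
Let $(X^n,Y^n)\sim\dP_{XY}^n$. An encoder sends $\varphi(X^n)\in\mathcal M$, and a decoder outputs $Z^n=\psi(\varphi(X^n),Y^n)$. Fix a distortion measure $\rho:\cX\times\cZ\to[0,\infty)$. Call $(R,D)$ $\ep$-achievable if, for all large $n$, some code with $\log|\mathcal M|\le nR$ attains $\sum_j\rho(X_j,Z_j)\le nD$ with probability at least $1-\ep$. Write $\cR_{\mathtt{WZ}}(\ep)$ for the closure of the set of these pairs, and $\cR_{\mathtt{WZ}}$ for the intersection over $0<\ep<1$. By \cite{WZ76}, $(R,D)\in\cR_{\mathtt{WZ}}$ if and only if there are $U_1,Z$ with
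\begin{equation}
U_1\mc X\mc Y,\qquad Z\mc(U_1,Y)\mc X,\qquad I(U_1\wedge X|Y)\le R,\qquad\E\rho(X,Z)\le D,\label{e:WZ}
\end{equation}
where $(X,Y)\sim\dP_{XY}$.

We state the main step for general protocols, so that it also serves the next two sections. An \emph{$r$-round protocol} has a transcript $\Pi=(\Pi_1,\ldots,\Pi_r)$, in which $\Pi_t$ is a function of $(X^n,\Pi_t^-)$ for odd $t$ and of $(Y^n,\Pi_t^-)$ for even $t$. For random variables $X$, $Y$, and $U=(U_1,\ldots,U_r)$, put
\[
\Delta=\sum_{t\text{ odd}}I(U_t\wedge Y|X,U_t^-)+\sum_{t\text{ even}}I(U_t\wedge X|Y,U_t^-).
\]
We call $U$ \emph{admissible} if $(X,Y)\sim\dP_{XY}$ and $\Delta=0$. For $r=2$, the condition $\Delta=0$ says that $U_1\mc X\mc Y$ and $U_2\mc(U_1,Y)\mc X$. With a protocol we associate the variables of the usual weak converse \cite{Kas85}:
\begin{equation}
X=X_J,\quad Y=Y_J,\quad T=(J,X_J^-,Y_J^+),\quad U_1=(T,\Pi_1),\quad U_t=\Pi_t\ \ (t\ge2).\label{e:aux}
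\end{equation}

\begin{theorem}\label{t:main}
Run an $r$-round protocol on inputs whose distribution $\dQ$ satisfies $D(\dQ\|\dP_{XY}^n)\le c$. Then the variables \eqref{e:aux} obey the rate bounds
\begin{equation}
nI(U\wedge Y|X)\le H(\Pi|X^n)+c,\qquad nI(U\wedge X|Y)\le H(\Pi|Y^n)+c\label{e:rate}
\end{equation}
and the identity
\begin{equation}
n\Delta=nI(U\wedge Y|X)-H(\Pi|X^n).\label{e:identity}
\end{equation}
If $r$ is fixed and $c=o(n)$, passing to the limit makes $U$ admissible.
\end{theorem}

\begin{corollary}\label{c:WZ}
If $0<\ep<1$, then $\cR_{\mathtt{WZ}}(\ep)=\cR_{\mathtt{WZ}}$. The converse is exponential.
\end{corollary}

\paragraph*{Proof of Corollary~\ref{c:WZ}}
Assume \eqref{e:assume}, and obtain $\dQ$ by conditioning on distortion at most $nD$. Regard the code as a protocol with $\Pi_1=\varphi(X^n)$ and $\Pi_2=Z^n$, and put $Z=Z_J$. Then
\[
\E\rho(X,Z)\le D,\qquad H(Z|U_1,U_2)=0,\qquad I(U_1\wedge X|Y)\le R+c/n,
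\]
where the last bound is \eqref{e:rate} for the one-round protocol $\Pi_1$. Pass to the limit with $S=(X,Y,Z)$. Now $(U_1,U_2)$ is admissible and determines $Z$, so \eqref{e:WZ} holds.\qed

\paragraph*{Proof of Theorem~\ref{t:main}}
By \eqref{e:split} and Proposition~\ref{p:letter}(b) with $A=\Pi$,
\begin{align*}
nI(U\wedge Y|X)\le nD(\dQ_{Y|XU}\|\dP_{Y|X})
&\le D(\dQ_{Y^n|X^n\Pi}\|\dP_{Y|X}^n)\\
&=I(\Pi\wedge Y^n|X^n)+D(\dQ_{Y^n|X^n}\|\dP_{Y|X}^n)\\
&\le H(\Pi|X^n)+c.
\end{align*}
Exchanging $X$ and $Y$ gives the other bound in \eqref{e:rate}.

Next, expand $I(U\wedge Y|X)$ by the chain rule and subtract $\Delta$. The odd terms cancel, leaving
\begin{align*}
n\big[I(U\wedge Y|X)-\Delta\big]
&=n\sum_{t\text{ even}}\big[H(\Pi_t|\Pi_t^-,T,X)-H(\Pi_t|\Pi_t^-,T,Y)\big]\\
&=\sum_{t\text{ even}}\big[H(\Pi_t|\Pi_t^-,X^n)-H(\Pi_t|\Pi_t^-,Y^n)\big]\\
&=H(\Pi|X^n).
\end{align*}
The second line is Proposition~\ref{p:letter}(a). The third holds because each message is determined by its sender's input and the earlier messages. This proves \eqref{e:identity}.

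Together, \eqref{e:rate} and \eqref{e:identity} give $\Delta\le c/n$. Also $D(\dQ_{XY}\|\dP_{XY})\le c/n$, by Proposition~\ref{p:letter}(b) for the channel with trivial input and output distribution $\dP_{XY}$. The last assertion follows.\qed

\section{Interactive Function Computation}\label{s:FC}
Alice and Bob run a two-round protocol on $(X^n,Y^n)\sim\dP_{XY}^n$. Its messages are binary strings of fixed lengths, with total length $|\pi|$, so $H(\Pi)\le|\pi|$ under every input distribution. Each party then forms an output from its own input and $\Pi$. Given a function $f$ on $\cX\times\cY$, the protocol succeeds if both outputs equal $F^n=(f(X_j,Y_j))_{j=1}^n$.

Let $R_f(\ep)$ be the infimum of the rates $R$ such that, for all large $n$, some protocol with $|\pi|\le nR$ succeeds with probability at least $1-\ep$. Let $R_f=\sup_{0<\ep<1}R_f(\ep)$, and put
\[
\IC(U)=I(U\wedge X|Y)+I(U\wedge Y|X).
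\]
By \cite{OR01}, $R_f$ is the minimum of $\IC(U)$ over admissible $U=(U_1,U_2)$ for which $F=f(X,Y)$ satisfies
\begin{equation}
H(F|Y,U_1)=H(F|X,U_1,U_2)=0.\label{e:FC}
\end{equation}

When the two outputs agree, Theorem~\ref{t:main} takes the following form. Its second bound is for use in the next section.

\begin{theorem}\label{t:common}
In the setting of Theorem~\ref{t:main}, suppose that both parties output the same value $K$ with $\dQ$-probability one. Let the last speaker append its output to its last message, and define $U$ by \eqref{e:aux} for this extended protocol. Then
\[
n\,\IC(U)\le H(\Pi)+2c,\qquad nI(U\wedge X,Y)\ge H(\Pi,K),
\]
where $\Pi$ is the original transcript.
\end{theorem}

\begin{corollary}\label{c:FC}
If $0<\ep<1$, then $R_f(\ep)=R_f$. The converse is exponential.
\end{corollary}

\paragraph*{Proof of Corollary~\ref{c:FC}}
Assume \eqref{e:assume}, condition on success, and apply Theorem~\ref{t:common} with $K=F^n$. Then $\IC(U)\le R+2c/n$. Also $H(F|U)=0$, because $U$ contains $J$ and $F^n$. Pass to the limit with $S=(X,Y)$. Now $U$ is admissible, $\IC(U)\le R$, and $H(F|U)=0$. Finally,
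\[
H(F|Y,U_1)=I(F\wedge U_2|Y,U_1)\le I(X\wedge U_2|Y,U_1)=0,
\]
so \eqref{e:FC} holds and $R\ge R_f$.\qed

\paragraph*{Proof of Theorem~\ref{t:common}}
Let $\Pi'=(\Pi,K)$. Since either party can compute $K$, the bounds \eqref{e:rate} give
\[
n\,\IC(U)-2c\le H(\Pi'|X^n)+H(\Pi'|Y^n)=H(\Pi|X^n)+H(\Pi|Y^n)\le H(\Pi).
\]
The last step is the chain rule: for each $t$, one of $H(\Pi_t|\Pi_t^-,X^n)$ and $H(\Pi_t|\Pi_t^-,Y^n)$ is zero, and the other is at most $H(\Pi_t|\Pi_t^-)$.

For the second bound, $nH(X)\ge H(X^n)$ and $nH(X|U)\le\sum_jH(X_j|X_j^-,\Pi')=H(X^n|\Pi')$. Hence $nI(U\wedge X)\ge I(\Pi'\wedge X^n)$. Since $\Delta\ge0$, identity \eqref{e:identity} gives $nI(U\wedge Y|X)\ge H(\Pi'|X^n)$. Adding these two inequalities completes the proof.\qed

\section{Common Randomness and Secret Keys}\label{s:CR}
The protocols are those of Section~\ref{s:FC}, with outputs $K_1,K_2$ in a set $\cK$. Proposition~\ref{p:weight} now takes the place of conditioning.

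\subsection{Common Randomness Generation}
Call $(R_{\mathtt c},R_{\mathtt r})$ $(\ep,\delta)$-achievable if, for all large $n$, some protocol has
\[
|\pi|\le nR_{\mathtt c},\qquad\log|\cK|\ge nR_{\mathtt r},\qquad\dP(K_1\ne K_2)\le\ep,\qquad d(\dP_{K_1},\unif)\le\delta.
\]
Write $\cR_{\mathtt{CR}}(\ep,\delta)$ for the closure of the set of these pairs, and $\cR_{\mathtt{CR}}$ for the intersection over $0<\ep,\delta<1$. By \cite{AC98}, $\cR_{\mathtt{CR}}$ consists of the pairs for which some admissible $U=(U_1,U_2)$ satisfies
\begin{equation}
R_{\mathtt c}\ge\IC(U),\qquad R_{\mathtt r}\le I(U\wedge X,Y).\label{e:CR}
\end{equation}

\begin{corollary}\label{c:CR}
If $\ep,\delta>0$ and $\ep+\delta<1$, then $\cR_{\mathtt{CR}}(\ep,\delta)=\cR_{\mathtt{CR}}$. The converse is exponential.
\end{corollary}

\paragraph*{Proof of Corollary~\ref{c:CR}}
Assume \eqref{e:assume}. Apply Proposition~\ref{p:weight} on the space $\cX^n\times\cY^n$, with $(K,\hat K)=(K_1,K_2)$ and $E$ constant. Under $\dQ$ the outputs agree, and Theorem~\ref{t:common} gives
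\[
n\,\IC(U)\le nR_{\mathtt c}+2c,\qquad nI(U\wedge X,Y)\ge H(K)\ge nR_{\mathtt r}-c.
\]
Dividing by $n$ and passing to the limit yields \eqref{e:CR}.\qed

\subsection{Secret Key Agreement}
Denote the key rate by $R_{\mathtt s}$, and strengthen the uniformity requirement to
\[
d(\dP_{K_1\Pi},\unif\times\dP_\Pi)\le\delta.
\]
This defines regions $\cR_{\mathtt{SK}}(\ep,\delta)$ and $\cR_{\mathtt{SK}}$ in the same way. By \cite{Tya13}, $\cR_{\mathtt{SK}}$ consists of the pairs for which some admissible $U=(U_1,U_2)$ satisfies
\begin{equation}
R_{\mathtt c}\ge\IC(U),\qquad R_{\mathtt s}\le I(U\wedge X,Y)-\IC(U).\label{e:SK}
\end{equation}

\begin{corollary}\label{c:SK}
If $\ep,\delta>0$ and $\ep+\delta<1$, then $\cR_{\mathtt{SK}}(\ep,\delta)=\cR_{\mathtt{SK}}$. The converse is exponential.
\end{corollary}

\paragraph*{Proof of Corollary~\ref{c:SK}}
Repeat the previous proof with $E=\Pi$. Theorem~\ref{t:common} again gives $n\,\IC(U)\le nR_{\mathtt c}+2c$. Subtracting its first bound from its second gives
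\[
n\big[I(U\wedge X,Y)-\IC(U)\big]\ge H(K|\Pi)-2c\ge nR_{\mathtt s}-3c.
\]
Dividing by $n$ and passing to the limit yields \eqref{e:SK}.\qed

\section{Wiretap Channel}\label{s:WT}
Let $W:\cX\to\cY\times\cZ$ be a channel with marginals $W_1$ and $W_2$. A message $M$, uniform on $N$ values, is mapped by a possibly randomized encoder to $X^n$ and sent through $W^n$. The receiver forms $\hat M=\psi(Y^n)$. We require
\[
\dP(\hat M\ne M)\le\ep,\qquad d(\dP_{MZ^n},\dP_M\times\dP_{Z^n})\le\delta.
\]
Let $C_{\mathtt s}(\ep,\delta)$ be the supremum of the rates $R\ge0$ at which such codes exist with $N=\lfloor2^{nR}\rfloor$ for all large $n$. Let $C_{\mathtt s}$ be its infimum over $0<\ep,\delta<1$. By \cite{CK78},
\begin{equation}
C_{\mathtt s}=\max\big[I(V\wedge Y)-I(V\wedge Z)\big],\label{e:WT}
\end{equation}
where $(V,X)$ is arbitrary and $\dP_{YZ|XV}=W$. Both the requirements and \eqref{e:WT} depend on $W$ only through its marginals. As in \cite{TW20}, we may therefore take $W(y,z|x)=W_1(y|x)W_2(z|x)$.

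\begin{theorem}\label{t:WT}
Let $\dP$ be the distribution of $(M,X^n,Y^n,Z^n)$ for a code, and let $D(\dQ\|\dP)\le c$. Put $(X,Y,Z)=(X_J,Y_J,Z_J)$ and $T=(J,Y_J^-,Z_J^+)$. Then, under $\dQ$,
\begin{gather}
H(M|Z^n)-H(M|Y^n)=n\big[I(M\wedge Y|T)-I(M\wedge Z|T)\big],\label{e:WT1}\\
D(\dQ_{Y|XTM}\|W_1)\le c/n,\qquad D(\dQ_{Z|XTM}\|W_2)\le c/n.\label{e:WT2}
\end{gather}
\end{theorem}

\begin{corollary}\label{c:WT}
If $\ep,\delta>0$ and $\ep+\delta<1$, then $C_{\mathtt s}(\ep,\delta)=C_{\mathtt s}$. The converse is exponential.
\end{corollary}

\paragraph*{Proof of Corollary~\ref{c:WT}}
Assume \eqref{e:assume}, and apply Proposition~\ref{p:weight} with $(K,\hat K,E)=(M,\hat M,Z^n)$. Under $\dQ$, we have $H(M|Y^n)=0$ and $H(M|Z^n)\ge\log N-c$. By \eqref{e:WT1},
\[
I(M\wedge Y|T)-I(M\wedge Z|T)\ge R-o(1).
\]
Pass to the limit with $(U_1,U_2)=(T,M)$ and $S=(X,Y,Z)$, taking $\cS=\{(x,y,z):W(y,z|x)>0\}$. On this set, \eqref{e:def} shows that the divergences in \eqref{e:WT2} are linear in the profile with finite coefficients, so they vanish in the limit. Thus, given $(T,M,X)$, the outputs $Y$ and $Z$ have distributions $W_1(\cdot|X)$ and $W_2(\cdot|X)$. By \eqref{e:WT}, each value $t$ of $T$ satisfies $I(M\wedge Y|T=t)-I(M\wedge Z|T=t)\le C_{\mathtt s}$. Averaging gives $R\le C_{\mathtt s}$.\qed

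\paragraph*{Proof of Theorem~\ref{t:WT}}
Identity \eqref{e:WT1} is Proposition~\ref{p:letter}(a) for the sequences $(Y^n,Z^n)$, with $A=M$ and $B$ constant. Since $\dP_{Y^n|X^nMZ^n}=W_1^n$, Proposition~\ref{p:letter}(b) with $A=(M,Z^n)$ and the chain rule for divergence give
\[
nD(\dQ_{Y|XTM}\|W_1)\le D(\dQ_{Y^n|X^nMZ^n}\|W_1^n)\le D(\dQ\|\dP)\le c.
\]
The bound for $W_2$ follows in the same way with $A=(M,Y^n)$.\qed

\section{Discussion}\label{s:disc}
We stated Corollaries~\ref{c:FC}--\ref{c:SK} for two rounds to match \cite{TW20}. Theorems~\ref{t:main} and~\ref{t:common} hold for every $r$, so the same proofs give the outer bounds for any fixed number of rounds, with $U=(U_1,\ldots,U_r)$ admissible. For function computation, condition \eqref{e:FC} then reads $H(F|X,U)=H(F|Y,U)=0$, as in \cite{MI11}.

Like the argument of \cite{TW20}, ours is for finite alphabets and shows that an exponent $\kappa>0$ exists without giving its value. Exact exponents are the subject of \cite{Wat25,CHT26}. The only step here that is not quantitative is Proposition~\ref{p:compact}. It is also the only step that needs the number of rounds to be fixed, since the bound $\Delta\le c/n$ does not depend on $r$. For computation with unrestricted rounds, which we have not treated, see \cite{Sur26}.

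\begin{thebibliography}{99}

\bibitem{AC98} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography, Part II: CR capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, 1998.

\bibitem{AGK76} R.~Ahlswede, P.~G\'acs, and J.~K\"orner, ``Bounds on conditional probabilities with applications in multi-user communication,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~34, 1976.

\bibitem{BT26} S.~Beigi and M.~Tomamichel, ``Strong converses for quantum channel capacities from blowing-up lemmata,'' arXiv:2609.11771, 2026.

\bibitem{BRWY13} M.~Braverman, A.~Rao, O.~Weinstein, and A.~Yehudayoff, ``Direct products in communication complexity,'' in \emph{Proc. FOCS}, 2013.

\bibitem{CHT26} H.-C.~Cheng, C.~Hirche, and M.~Tomamichel, ``The exact strong converse exponent for private communication over quantum channels,'' arXiv:2609.38144, 2026.

\bibitem{CK78} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.

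\bibitem{CK11} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{GE09} W.~Gu and M.~Effros, ``A strong converse for a collection of network source coding problems,'' in \emph{Proc. IEEE ISIT}, 2009.

\bibitem{HWS22} M.~Hamad, M.~Wigger, and M.~Sarkiss, ``Strong converses using change of measure and asymptotic Markov chains,'' arXiv:2205.08910, 2022.

\bibitem{HWS23} M.~Hamad, M.~Wigger, and M.~Sarkiss, ``Strong converses using typical changes of measures and asymptotic Markov chains,'' arXiv:2301.06289, 2023.

\bibitem{JPY12} R.~Jain, A.~Pereszl\'enyi, and P.~Yao, ``A direct product theorem for bounded-round public-coin randomized communication complexity,'' arXiv:1201.1666, 2012.

\bibitem{Kas85} A.~H.~Kaspi, ``Two-way source coding with a fidelity criterion,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, 1985.

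\bibitem{MI11} N.~Ma and P.~Ishwar, ``Some results on distributed source coding for interactive function computation,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

\bibitem{Mar86} K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, 1986.

\bibitem{Ooh18} Y.~Oohama, ``Exponential strong converse for source coding with side information at the decoder,'' \emph{Entropy}, vol.~20, 2018.

\bibitem{OR01} A.~Orlitsky and J.~R.~Roche, ``Coding for computing,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, 2001.

\bibitem{RW05} R.~Renner and S.~Wolf, ``Simple and tight bounds for information reconciliation and privacy amplification,'' in \emph{Proc. ASIACRYPT}, 2005.

\bibitem{Sur26} D.~Suruga, ``The exact communication threshold for parallel repetition,'' arXiv:2611.01339, 2026.

\bibitem{Tya13} H.~Tyagi, ``Common information and secret key capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

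\bibitem{TW20} H.~Tyagi and S.~Watanabe, ``Strong converse using change of measure arguments,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020; arXiv:1805.04625.

\bibitem{Wat25} S.~Watanabe, ``Tight exponential strong converses for lossy source coding with side-information and distributed function computation,'' arXiv:2504.16380, 2025.

\bibitem{Wol57} J.~Wolfowitz, ``The coding of messages subject to chance errors,'' \emph{Illinois J. Math.}, vol.~1, 1957.

\bibitem{WZ76} A.~D.~Wyner and J.~Ziv, ``The rate-distortion function for source coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, 1976.

\end{thebibliography}

\end{document}
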